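\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sM}{\mathscr M}
\newcommand{\sV}{\mathscr V}
\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bF}{\mathbf F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of compact-ergodicity]{A short proof of the compact-ergodicity of killed Feynman-Kac semigroups with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we give a short and self-contained proof of the theorems of Guillin, Lu, Nectoux and Wu on killed Feynman-Kac semigroups with singular Schr\"odinger potentials. It covers their general criterion and their four models: elliptic diffusions, L\'evy processes, the kinetic Langevin process, and interacting L\'evy particles. Compactness follows from Dini's theorem after averaging over the times at which the process lies in a compact set. Exponential convergence follows by restricting the semigroup to the kernel of an eigenmeasure. The proof needs no bound on essential spectral radii, no tightness in path space, no small sets, and no result on polar sets. It also removes several assumptions from the original statements.
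\end{abstract}

\maketitle
\noindent{\it AMS 2010 Subject classifications.} 47D08, 60J35, 60G51, 60J60.\\
\noindent{\it Key words.} Feynman-Kac semigroups, singular potentials, quasi-stationary distributions, compact operators.

\section{Setting and results}

\subsection{Feynman-Kac semigroups and models}

\subsubsection{Setting and purpose of this work}
Let $\sV\subset\sM$ be nonempty open subsets of $\R^k$, and let $\bV:\sM\to\R$ be continuous and bounded from below. Let $(X_t,t\ge0)$ be a time homogeneous Markov process with c\`adl\`ag paths, whose state space is either $\sM$ or $\R^k$. Put
$$\sigma=\inf\{t\ge0: X_t\notin\sV\},\qquad M_t=\one_{t<\sigma}\,e^{-\int_0^t\bV(X_s)ds}.$$
The killed Feynman-Kac semigroup over $\sV$ and its renormalization are
$$Q_tf(z)=\E_z[f(X_t)M_t],\qquad \nu P_t=\frac{\nu Q_t}{\nu Q_t(\sV)}.$$
We write $T_t$ for the semigroup obtained when $\sV$ is replaced by $\sM$, so that $Q_t\le T_t$.

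Guillin, Lu, Nectoux and Wu \cite{GLNW} proved that $Q_t$ is compact and that $\nu P_t$ converges exponentially fast, for four models with singular potentials and without any regularity of $\partial\sV$. Our purpose is to prove these results by elementary means. They are stated in Section~\ref{sec.MR} and compared with the literature in Section~\ref{sec.RR}. The proofs occupy Section~\ref{sec.proof}.

\subsubsection{Notation}
For a continuous $\bF:\sV\to[1,+\infty)$, let $b\mathcal B_{\bF}(\sV)$ be the Banach space of Borel functions with $\|f\|:=\sup_{\sV}|f|/\bF<+\infty$. Let $\mathcal P_{\bF}(\sV)$ be the set of probability measures $\nu$ on $\sV$ with $\nu(\bF)<+\infty$. Functions on $\sV$ are extended by $0$ outside $\sV$.

A kernel is \emph{strongly Feller} if it maps bounded Borel functions to continuous ones. A function $\psi:\sM\to\R$ is \emph{confining} if it is bounded from below and each set $\{\psi\le r\}$ is contained in a compact subset of $\sM$. A continuous function $\bW$ on the state space belongs to the \emph{extended domain} of the generator if there is a Borel function $\sL\bW$ such that $\bW(X_t)-\int_0^t\sL\bW(X_s)ds$ is well defined and is a local martingale under every $\PP_z$.

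\subsubsection{Singular Schr\"odinger potential}
Let $d\ge2$ and $\R^d_0=\R^d\setminus\{0\}$. Let $\bV_{\mathbf S}:\R^d_0\to\R$ be continuous and bounded from below. We use the following conditions.
\begin{enumerate}
\item[]\textbf{[S1]} $\bV_{\mathbf S}(x)\to+\infty$ as $x\to0$.
\item[]\textbf{[S2]} $\bV_{\mathbf S}(x)\to+\infty$ as $x\to0$ and as $|x|\to+\infty$.
\end{enumerate}
We have dropped the ``only if'' parts of these conditions in \cite{GLNW}, so that here \textbf{[S2]} implies \textbf{[S1]}.

\subsubsection{The four models}
Below, $\sO$ is any subdomain (nonempty connected open subset) of $\R^d_0$ and $B$ is a standard Brownian motion in $\R^d$. We fix $\chi\in\mathcal C_c^\infty(B(0,1),[0,1])$ with $\chi=1$ on $B(0,1/2)$.

\medskip\noindent
\textbf{Model 1.} Here $\sM=\R_0^d$, $\sV=\sO$, $\bV=\bV_{\mathbf S}$, and $dX_t=\mathbf b(X_t)dt+dB_t$. The field $\mathbf b$ is locally Lipschitz on $\R^d$ and satisfies one of the following conditions.
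\begin{enumerate}
\item[]\textbf{[c1]} $\mathbf b(x)\cdot x/|x|\to-\infty$ as $|x|\to+\infty$.
\item[]\textbf{[c2]} $|\mathbf b(x)|\le C(1+|x|)$.
\end{enumerate}
The weight attached to this model is
\begin{equation}\label{eq.W1}
\bW(x)=\exp\big[\epsilon|x|(1-\chi(x))\big],\qquad\epsilon>0.
\end{equation}

\noindent
\textbf{Model 2.} The triple $(\sM,\sV,\bV)$ is as in Model 1, and $X$ is a L\'evy process in $\R^d$ such that:
\begin{enumerate}
\item[]\textbf{[L1]} $X_t$ has a Lebesgue density for each $t>0$.
\item[]\textbf{[L2]} $\PP_z[X_t\in O,\,t<\sigma]>0$ for all $t>0$, $z\in\sV$, and nonempty open $O\subset\sV$.
\end{enumerate}

\noindent
\textbf{Model 3.} Here $\sM=\R^d_0\times\R^d$, $\sV=\sO\times\R^d$, $\bV(x,v)=\bV_{\mathbf S}(x)$, and $X_t=(x_t,v_t)$ solves
$$dx_t=v_tdt,\qquad dv_t=\mathbf b(X_t)dt+dB_t,\qquad \mathbf b(x,v)=-\nabla\bV_{\mathbf c}(x)-\gamma v.$$
We assume that $\gamma>0$, that $\bV_{\mathbf c}:\R^d\to[1,+\infty)$ is differentiable, and that $-\nabla\bV_{\mathbf c}$ is locally Lipschitz and satisfies \textbf{[c1]}. With $\mathbf H=\bV_{\mathbf c}(x)+|v|^2/2$ and $\mathsf G(x)=(1-\chi(x))x/|x|$, the weight is that of \cite{Wu01,GLNW}:
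\begin{equation}\label{eq.W3}
\bW=e^{\Phi-\inf\Phi},\qquad\Phi=a\mathbf H+b\,v\cdot\mathsf G(x),
\end{equation}
where $a,b>0$ and\footnote{The factor $\|\nabla\mathsf G\|_\infty$ appears in the estimate of \cite{GLNW} from which $a$ and $b$ are chosen. We read its absence from the sentence following that estimate as a misprint.} $\kappa:=a(\gamma-a/2)-b\|\nabla\mathsf G\|_\infty>0$.

\medskip\noindent
\textbf{Model 4.} Here $\sM=\{(x_1,\ldots,x_n)\in(\R^d)^n: x_i\ne x_j\text{ for }i\ne j\}$ with $n\ge2$, the set $\sV$ is a subdomain of $\sM$, and
$$\bV(x_1,\ldots,x_n)=\sum_i\bV_\infty(x_i)+\sum_{i<j}\mathbf v_{\mathbf S}(|x_i-x_j|).$$
The functions $\bV_\infty$ on $\R^d$ and $\mathbf v_{\mathbf S}$ on $(0,+\infty)$ are continuous and bounded from below. The first tends to $+\infty$ at infinity and the second tends to $+\infty$ at $0$. The process $X$ consists of $n$ independent copies of a L\'evy process satisfying \textbf{[L1]}, and is thus itself a L\'evy process satisfying \textbf{[L1]}. It is assumed to satisfy \textbf{[L2]}, which is called \textbf{[L4]} in \cite{GLNW} for this model.

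\subsection{Main results}\label{sec.MR}

\subsubsection{Some definitions}
A probability measure $\rho$ on $\sV$ is a \emph{quasi-stationary distribution} (q.s.d.) if $\rho P_t=\rho$ for all $t\ge0$. The following notion is that of \cite[Definition 2]{GLNW}.

\begin{defn}\label{de.ce}
The semigroup $(Q_t,t\ge0)$ is $\bF$ {\rm compact-ergodic} over $\sV$ when the following three properties hold.
\begin{enumerate}
\item[\textbf{1.}] The set $\mathcal P_{\bF}(\sV)$ contains exactly one q.s.d. $\rho$, and $\rho$ charges every nonempty open subset of $\sV$.
\item[\textbf{2.}] There is $\lambda\ge\inf_{\sV}\bV$ such that, for every $t>0$, $\rho Q_t=e^{-\lambda t}\rho$ and $Q_t$ is a compact operator on $b\mathcal B_{\bF}(\sV)$ with spectral radius $e^{-\lambda t}$. Exactly one continuous $\varphi\in b\mathcal B_{\bF}(\sV)$ satisfies $\rho(\varphi)=1$ and $Q_t\varphi=e^{-\lambda t}\varphi$ for all $t\ge0$, and $\varphi>0$ on $\sV$.
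\item[\textbf{3.}] For some $\mathfrak m_1>0$ and $\mathfrak m_2\ge1$, and for all $t>0$ and $\nu\in\mathcal P_{\bF}(\sV)$,
$$\sup_{A\subset\sV\ \mathrm{Borel}}|\nu P_t(A)-\rho(A)|\le\mathfrak m_2\,e^{-\mathfrak m_1t}\,\frac{\nu(\bF)}{\nu(\varphi)}.$$
\end{enumerate}
\end{defn}

\subsubsection{Main result for the four models}

\begin{thm}\label{th.M}
In each of the two cases below, $(Q_t,t\ge0)$ is $\bF$ compact-ergodic over $\sV$ and $\lambda>\inf_{\sV}\bV$.
\begin{enumerate}
\item[]\textbf{Case 1.} Model 1 under {\rm\textbf{[c1]}} and {\rm\textbf{[S1]}}, or Model 3 under {\rm\textbf{[S1]}}. Here $\bF=\bW^{1/p}$ for any $p\in[1,+\infty)$, with $\bW$ given by \eqref{eq.W1} or \eqref{eq.W3} respectively.
\item[]\textbf{Case 2.} Model 1 or 2 under {\rm\textbf{[S2]}}, or Model 4. Here $\bF=\one$.
\end{enumerate}
\end{thm}

This contains Theorems 1 to 4 of \cite{GLNW}. There $p>1$, and the strict inequality is stated under additional conditions on $\sV$ and on the exit time (\textbf{[L3]}, \textbf{[L5]}). Note that $\rho=\lim_{t\to\infty}\delta_zP_t$ and $\lambda=-\log\rho(Q_1\one)$ do not depend on $p$.

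\subsubsection{A general result}
Theorem~\ref{th.M} will be deduced from a criterion with the following assumptions.
\begin{enumerate}
\item[]\textbf{[SF]} For every $t>0$, $T_t$ is strongly Feller on $\sM$ and $Q_t$ is strongly Feller on~$\sV$.
\item[]\textbf{[Ti]} $Q_t(z,O)>0$ for all $t>0$, $z\in\sV$, and nonempty open $O\subset\sV$.
\item[]\textbf{[Ly]} The function $\bW\ge1$ belongs to the extended domain, $p\in[1,+\infty)$, and
$$\psi:=\bV-\frac{\sL\bW}{p\bW}\quad\text{is confining on }\sM.$$
\end{enumerate}

\begin{thm}\label{th.G}
Assume {\rm\textbf{[SF]}}, {\rm\textbf{[Ti]}}, and {\rm\textbf{[Ly]}}. Then $(Q_t,t\ge0)$ is $\bW^{1/p}$ compact-ergodic over $\sV$. If $\lambda=\inf_{\sV}\bV$, then $\bV$ is constant on $\sV$ and $\PP_z[\sigma=+\infty]=1$ for all $z\in\sV$.
\end{thm}

This contains the general criterion \cite[Theorem 9]{GLNW}. That theorem assumes in addition that the process stays in $\sM$, that \textbf{[Ly]} holds for all $p>1$, and that the law of the trajectory depends continuously on the starting point.

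\subsection{More general Schr\"odinger potentials}
The proof never uses that the singularities are nonattainable, nor that $d\ge2$. For Models 1 and 2, Case 2 holds with the same proof for any open $\sM\subset\R^d$, any continuous confining $\bV$ on $\sM$, and any subdomain $\sV$. Taking $\sM=\R^d$ gives \cite[Proposition 3]{GLNW}. Taking for $\sM=\sV$ the complement of a line in $\R^3$, which Brownian motion never leaves, gives \cite[Theorem 5]{GLNW}.

The Lipschitz property of $\mathbf b$ serves only to define $X$ and to obtain the Girsanov formula \eqref{eq.Gir}. When $\bV_{\mathbf c}$ is merely $\mathcal C^1$ in Model 3, there is a unique weak solution and it satisfies \eqref{eq.Gir}, by \cite[Lemma 1.1]{Wu01}. Hence \cite[Note 1]{GLNW} is covered too.

\subsection{Related results}\label{sec.RR}
The proof in \cite{GLNW} bounds the essential spectral radius by means of Wu's measures of non-compactness \cite{Wu04} and of tightness in path space. It shows that the spectral radius is positive using Nummelin's small functions, and it concludes with the Perron-Frobenius theorem of \cite{GNW}. The treatment of the models uses the continuity of stochastic flows and polarity theorems for L\'evy and Gaussian processes. The criterion is applied in this form in the recent work \cite{KRS}.

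Among the other approaches, the closest are the following two. Ferr\'e, Rousset and Stoltz \cite{FRS} start from drift and minorization conditions at a fixed time. They combine the Krein-Rutman theorem, a Doob transform, and Harris' theorem. As explained in \cite{GLNW}, their conditions on the generator are ill-suited to singular potentials. Villemonais \cite{Vil} derives quasi-compactness from a drift condition and local domination, through the Aliprantis-Burkinshaw theorem on operators dominated by compact ones. He then obtains the asymptotics from the structure theory of quasi-compact Markov kernels. His results also cover reducible and non-compact kernels, which ours do not. See \cite{BCOV,DHJ} for further criteria.

The main simplification here is the averaging formula \eqref{eq.avg}, which we have not found in this literature. It leads from the Lyapunov condition on the generator straight to compactness, and it also yields the countable additivity of the eigenmeasure. The other ideas are known, and we prove them in the form needed.
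\begin{itemize}
\item The Lyapunov functions, the exponential supermartingale, and the domination of $Q_t$ by $T_t$ are taken from \cite{Wu01,GNW,GLNW}.
\item Proposition~\ref{pr.C} adapts the classical argument on products of strongly Feller kernels \cite[Chapter 1]{Revuz}. For the general principle that integrals of compact operators are compact, see \cite{Voigt}.
\item Steps 1 and 2 of Section~\ref{sec.PF} are arguments of Krein-Rutman and Jentzsch type \cite{KR,Schaefer}. The use of a compactly supported function in Step 1 appears in \cite[Section 2]{BCOV}.
\item Lemma~\ref{le.SF} is Chung's argument for multiplicative functionals \cite{Chung,CK}. It is used in \cite{GLNW} for the killing. We apply it to the killing, the potential, and the drift at once.
\end{itemize}

\section{Proof of the main results}\label{sec.proof}

\subsection{Proof of Theorem~\ref{th.G}}
Adding a constant to $\bV$ shifts $\psi$ and $\lambda$ by that constant and does not change $P_t$. We may therefore assume that $\bV\ge0$ and $\psi\ge0$. Put $\bF=\bW^{1/p}$, and let $E$ be the space $b\mathcal B_{\bF}(\sV)$ of complex-valued functions.

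\subsubsection{An averaging formula}

\begin{lem}\label{le.avg}
Each $Q_t$ is a contraction of $E$. Let $t,r>0$, and let $K$ be a nonempty compact subset of $\sM$ containing $\{\psi\le r\}$. Then, for all $f\in E$,
\begin{equation}\label{eq.avg}
\Big\|Q_{2t}f-\frac1t\int_0^tQ_s\,(\one_KQ_t\one_K)\,Q_{t-s}f\,ds\Big\|\le\frac{\|f\|}{rt}.
\end{equation}
\end{lem}

Here $\one_K$ acts by multiplication and the integral is taken pointwise. The map $(s,z)\mapsto Q_sf(z)$ is jointly measurable because the paths are right-continuous.

\begin{proof}
By integration by parts, $N_t=\bW(X_t)\exp\big(-\int_0^t\frac{\sL\bW}{\bW}(X_s)ds\big)$ is a nonnegative local martingale, so $\E_z[N_t]\le\bW(z)$. On $\{M_t>0\}$ we have $\bF(X_t)M_te^{\int_0^t\psi(X_s)ds}=N_t^{1/p}$. Jensen's inequality gives
\begin{equation}\label{eq.exp}
\E_z\Big[\bF(X_t)M_t\,e^{\int_0^t\psi(X_s)ds};\,M_t>0\Big]\le\bF(z).
\end{equation}
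In particular $Q_t\bF\le\bF$. By the Markov property, the function inside the norm in \eqref{eq.avg} is $z\mapsto\E_z[f(X_{2t})M_{2t}J]$, where
$$J=\frac1t\int_0^t\big(1-\one_K(X_s)\one_K(X_{s+t})\big)ds.$$
Since $1-\one_K\le\psi/r$ on $\sM$, we have on $\{M_{2t}>0\}$
$$0\le J\le\frac1{rt}\int_0^{2t}\psi(X_s)ds\le\frac1{rt}\,e^{\int_0^{2t}\psi(X_s)ds}.$$
It remains to apply \eqref{eq.exp} at time $2t$.
\end{proof}

\subsubsection{Compactness}

\begin{prop}\label{pr.C}
For every $t>0$:
\begin{enumerate}
\item[\textbf{a.}] $Q_tf$ is continuous on $\sV$ for all $f\in E$.
\item[\textbf{b.}] If $(f_n)$ is bounded in $E$ and $f_n\to0$ pointwise, then $\|Q_tf_n\|\to0$.
\item[\textbf{c.}] $Q_t$ is compact on $E$.
\end{enumerate}
\end{prop}

\begin{proof}
As $t$ is arbitrary, it is enough to prove each item for $Q_{2t}$.

\textbf{a.} In \eqref{eq.avg}, $Q_s$ acts on a function bounded by $\|f\|\max_K\bF$. By \textbf{[SF]} and dominated convergence, the integral is continuous on $\sV$. It converges locally uniformly to $Q_{2t}f$ as $r\to+\infty$.

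\textbf{b.} Replacing $f_n$ by a multiple of $\sup_{m\ge n}|f_m|$, we may assume that $\bF\ge f_n\downarrow0$. For fixed $s\in[0,t]$, the functions $T_t(\one_KQ_{t-s}f_n)$ are continuous on $\sM$, bounded by $\max_K\bF$, and decrease to $0$. By Dini's theorem, their maximum $\varepsilon_n(s)$ over $K$ tends to $0$. This maximum is measurable in $s$, being a supremum over a countable dense subset of $K$. Since $Q_t\le T_t$ and $Q_s$ is a contraction, \eqref{eq.avg} gives
$$\|Q_{2t}f_n\|\le\frac1t\int_0^t\varepsilon_n(s)ds+\frac1{rt}.$$
Let $n\to+\infty$, using dominated convergence, and then let $r\to+\infty$.

\textbf{c.} Let $(z_j)$ be dense in $\sV$ and put $m=\sum_j2^{-j}Q_t(z_j,\cdot)$. If $m(A)=0$, the continuous function $Q_t\one_A$ vanishes at every $z_j$, hence everywhere. Thus each finite measure $\bF(y)Q_t(z,dy)$ has a density in $L^1(m)$. Let $\|f_n\|\le1$. As $L^1(m)$ is separable, a subsequence of $(f_n/\bF)$ converges weak-$*$ in $L^\infty(m)$. Along it, $Q_tf_n$ converges pointwise to some $g\in E$. By Item \textbf{b}, $Q_{2t}f_n\to Q_tg$ in $E$.
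\end{proof}

\subsubsection{End of the proof of Theorem~\ref{th.G}}\label{sec.PF}
Write $Q=Q_1$, and let $\theta$ be its spectral radius on $E$. We first construct $\rho$, then show that $Q$ has a smaller spectral radius on the kernel of $\rho$. All the assertions follow from these two facts.

\medskip\noindent
\textbf{Step 1.} There is $\rho\in\mathcal P_{\bF}(\sV)$ with $\rho Q=\theta\rho$, and $\theta>0$.

Take a nonzero continuous $g\ge0$ with compact support in $\sV$. The function $Qg$ is continuous, and positive by \textbf{[Ti]}. So $Qg\ge cg$ for some $c>0$. Then $Q^ng\ge c^ng$, and Gelfand's formula gives $\theta\ge c$.

For $|\beta|>\theta$, the resolvent $R_\beta=\sum_{n\ge0}\beta^{-n-1}Q^n$ satisfies $\|R_\beta\|\le\|R_{|\beta|}\bF\|$. Its norm tends to infinity when $\beta$ tends to a spectral value of modulus $\theta$. Hence there are $\beta_n\downarrow\theta$ and $z_n\in\sV$ with $R_{\beta_n}\bF(z_n)/\bF(z_n)\to+\infty$. The linear forms $\ell_n(f)=R_{\beta_n}f(z_n)/R_{\beta_n}\bF(z_n)$ are positive, have norm $\ell_n(\bF)=1$, and satisfy
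$$\ell_n(\beta_nf-Qf)=\frac{f(z_n)}{R_{\beta_n}\bF(z_n)}\longrightarrow0,\qquad f\in E.$$
By the Banach-Alaoglu theorem they have a weak-$*$ cluster point $\ell$. It is positive, $\ell(\bF)=1$, and $\ell\circ Q=\theta\ell$.

If $(f_n)$ is bounded in $E$ and tends to $0$ pointwise, then $\ell(f_n)=\ell(Qf_n)/\theta\to0$ by Proposition~\ref{pr.C}.\textbf{b}. Therefore $A\mapsto\ell(\one_A)$ is a finite measure and, by approximation with simple functions, $\ell$ is integration against it. Normalizing this measure gives $\rho$. By \textbf{[Ti]}, $\rho=\rho Q/\theta$ charges every nonempty open subset of $\sV$.

\medskip\noindent
\textbf{Step 2.} On the closed $Q$-invariant subspace $E_0=\{f\in E:\rho(f)=0\}$, the spectral radius of $Q$ is less than $\theta$.

Nonzero spectral values of a compact operator are eigenvalues. So let $f\in E_0$ satisfy $Qf=\zeta f$ with $|\zeta|\ge\theta$. We must show that $f=0$. The nonnegative function $Q|f|-|Qf|$ has $\rho$-integral $(\theta-|\zeta|)\rho(|f|)\le0$, so it vanishes at some point $z$. By the equality case of the triangle inequality, $f=e^{i\alpha}|f|$ holds $Q(z,\cdot)$-a.e.\ for some real constant $\alpha$. Since $f=Qf/\zeta$ is continuous, \textbf{[Ti]} shows that this holds everywhere. Then $\rho(|f|)=|\rho(f)|=0$, and $f=0$ because $\rho$ has full support.

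\medskip\noindent
\textbf{Step 3.} Items \textbf{1} to \textbf{3} of Definition~\ref{de.ce}, apart from the lower bound on $\lambda$.

Put $\lambda=-\log\theta$ and $S_t=e^{\lambda t}Q_t$. By Step 2, Gelfand's formula, and the boundedness of $(S_t)_{t\le1}$, there are $C,\delta>0$ such that
\begin{equation}\label{eq.E0}
\|S_tf\|\le Ce^{-\delta t}\|f\|,\qquad f\in E_0,\ t\ge0.
\end{equation}
As $S_1\one-\one\in E_0$, the sequence $S_n\one$ converges in $E$. Its limit $\varphi\ge0$ satisfies $\rho(\varphi)=1$ and $S_1\varphi=\varphi$. Hence $\varphi$ is continuous, and positive by \textbf{[Ti]}. Applying \eqref{eq.E0} to $f-\rho(f)\varphi$ shows that $S_nf\to\rho(f)\varphi$ for every $f\in E$. This gives the uniqueness of $\varphi$.

Letting $n\to+\infty$ in $S_tS_nf=S_nS_tf$, we get $\rho(f)S_t\varphi=\rho(S_tf)\varphi$. Thus $S_t\varphi=c(t)\varphi$ and $\rho S_t=c(t)\rho$, where $c(t)=\rho(S_t\one)\ge0$. The function $c$ is multiplicative and locally bounded, and $c(1)=1$, so $c$ is bounded. Then $c(t)^n=c(nt)$ forces $c\le1$, and $c(t)c(n-t)=1$ for integers $n\ge t$ forces $c=1$. In particular, $\rho$ is a q.s.d. Using \eqref{eq.E0} again, we get for some $C'\ge1$
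\begin{equation}\label{eq.cv}
\|S_tf-\rho(f)\varphi\|\le C'e^{-\delta t}\|f\|,\qquad f\in E,\ t\ge0.
\end{equation}
The operator $S_t$ fixes $\varphi$ and has bounded powers, so $Q_t$ has spectral radius $e^{-\lambda t}$.

Let $\nu\in\mathcal P_{\bF}(\sV)$, $\mu=\nu S_t/\nu(\varphi)$, and $\eta=C'e^{-\delta t}\nu(\bF)/\nu(\varphi)$. By \eqref{eq.cv}, $|\mu(A)-\rho(A)|\le\eta$ for every Borel set $A\subset\sV$. As $\nu P_t=\mu/\mu(\sV)$, we also have
$$|\nu P_t(A)-\mu(A)|=\nu P_t(A)\,|1-\mu(\sV)|\le\eta.$$
This proves Item \textbf{3} with $\mathfrak m_1=\delta$ and $\mathfrak m_2=2C'$. It follows that $\rho$ is the only q.s.d.\ in $\mathcal P_{\bF}(\sV)$.

\medskip\noindent
\textbf{Step 4.} The lower bound on $\lambda$.

Let $\lambda_0=\inf_{\sV}\bV$. We have $M_t\le e^{-\lambda_0t}$ and $e^{-\lambda t}=\rho(Q_t\one)$, so $\lambda\ge\lambda_0$. Suppose that $\lambda=\lambda_0$. Since $Q_t\one$ is continuous and $\rho$ has full support, $Q_t\one=e^{-\lambda_0t}$ on $\sV$. Hence $M_t=e^{-\lambda_0t}$ $\PP_z$-a.s., for all $t>0$ and $z\in\sV$. This means that a.s.\ $\sigma=+\infty$ and $\int_0^t(\bV(X_s)-\lambda_0)ds=0$. Right-continuity at $s=0$ gives $\bV(z)=\lambda_0$. Theorem~\ref{th.G} is proved.\qed

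\subsection{Proof of Theorem~\ref{th.M}}
We check the assumptions of Theorem~\ref{th.G} for the four models together.

\subsubsection{The free process}
For $z\in\R^k$, let $Z^z_t=A_tz+\xi_t$, where:
\begin{itemize}
\item in Model 1, $A_tz=z$ and $\xi_t=B_t$;
\item in Model 3, $A_t(x,v)=(x+tv,v)$ and $\xi_t=(\int_0^tB_sds,B_t)$;
\item in Models 2 and 4, $A_tz=z$ and $\xi$ is the L\'evy process started at $0$. In these two models we set $\mathbf b=0$.
\end{itemize}
For $t>0$, $\xi_t$ has a density, either by \textbf{[L1]} or because it is a nondegenerate Gaussian vector. Translations are continuous in $L^1(\R^k)$, so $z\mapsto\E[g(Z_t^z)]$ is continuous for every bounded Borel $g$.

For every measurable path functional $\Gamma\ge0$, we have
\begin{equation}\label{eq.Gir}
\E_z[\Gamma(X_{[0,t]})]=\E[\Gamma(Z^z_{[0,t]})D_t^z],\qquad D^z_t=e^{\int_0^t\mathbf b(Z^z_s)\cdot dB_s-\frac12\int_0^t|\mathbf b(Z^z_s)|^2ds}.
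\end{equation}
This is trivial in Models 2 and 4. In Models 1 and 3, take $u=1+|x|^2$ and $u=\mathbf H$ respectively. Then $u$ tends to $+\infty$ at infinity and $\sL u\le Cu$, so $X$ does not explode. If $\Gamma$ vanishes on the paths which leave a ball, neither side of \eqref{eq.Gir} changes when $\mathbf b$ is cut off outside that ball. The formula is then Girsanov's theorem for a bounded Lipschitz drift. The general case follows by monotone convergence.

\subsubsection{Strong Feller property and irreducibility}

\begin{lem}\label{le.SF}
Assumption {\rm\textbf{[SF]}} holds in the four models.
\end{lem}

\begin{proof}
The argument applies to any open $\sV\subset\sM$, so it is enough to treat $Q_t$. We may assume that $\bV\ge0$. Let $w_s^z$ be the product of $D_s^z$ and of the functional $M_s$ evaluated on the path $Z^z$. By \eqref{eq.Gir}, $Q_sg(z)=\E[g(Z_s^z)w_s^z]$. In particular $\E[w_s^z]\le1$, and so $\E|1-w_s^z|\le2\E(1-w_s^z)^+$.

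Fix a compact $K\subset\sV$. Choose $\eta>0$ so small that the compact set
$$K'=\{A_uz+y:\ z\in K,\ 0\le u\le\eta,\ |y|\le\eta\}$$
lies in $\sV$. The time $\tau=\inf\{u:|\xi_u|>\eta\}$ is a.s.\ positive and does not depend on $z$. For $z\in K$ and $s\le\eta$, we have on $\{s<\tau\}$
$$\log w_s^z=\int_0^{s\wedge\tau}\mathbf b(Z_u^z)\cdot dB_u-\int_0^{s\wedge\tau}\big(\bV+\tfrac12|\mathbf b|^2\big)(Z_u^z)du.$$
The functions $\mathbf b$ and $\bV$ are bounded on $K'$, and $(1-w)^+\le\min(1,|\log w|)$. The It\^o isometry therefore gives
$$\sup_{z\in K}\E|1-w_s^z|\le2\,\PP[\tau\le s]+C(\sqrt s+s)=:\varepsilon(s),$$
which tends to $0$ as $s\to0^+$. For bounded $f$ and $0<s<t\wedge\eta$, writing $Q_tf=Q_s(Q_{t-s}f)$, we obtain
$$\sup_{z\in K}\big|Q_tf(z)-\E[(Q_{t-s}f)(Z_s^z)]\big|\le\varepsilon(s)\sup|f|.$$
Thus $Q_tf$ is a locally uniform limit of continuous functions.
\end{proof}

\begin{lem}\label{le.Ti}
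Assumption {\rm\textbf{[Ti]}} holds in the four models.
\end{lem}

\begin{proof}
Fix $t>0$, $z\in\sV$, and a nonempty open $O\subset\sV$. By \eqref{eq.Gir} and the continuity of $\bV$, it suffices to show that, with positive probability, $Z^z$ stays in a compact subset of $\sV$ during $[0,t]$ and $Z_t^z\in O$.

\emph{Models 1 and 3.} Since $\sO$ is open and connected, there is a $\mathcal C^1$ curve $h:[0,t]\to\sO$ with any prescribed positions in $\sO$ and velocities at its two ends. Choose it so that the curve $h$ (Model 1) or $(h,h')$ (Model 3) goes from $z$ to a point of $O$. The path $Z^z$ is uniformly close to this curve when $B$ is uniformly close to $h-h(0)$, respectively to $h'-h'(0)$. This has positive probability, because Wiener measure has full support.

\emph{Models 2 and 4.} Let $(G_n)$ be open sets increasing to $\sV$, with compact closures in $\sV$. Let $\tau_n$ be the exit time of $X$ from $G_n$, and $\tau_\infty=\lim_n\tau_n$. L\'evy processes are quasi-left-continuous \cite[Chapter I, Proposition 7]{Bertoin}: for any increasing sequence of stopping times, $X_{\tau_n}\to X_{\tau_\infty}$ a.s.\ on $\{\tau_\infty<+\infty\}$. As $X_{\tau_n}\notin G_n$, this limit lies outside $\sV$, so $\sigma\le\tau_\infty$ a.s. Hence, a.s.\ on $\{t<\sigma\}$, the path stays in some $G_n$ during $[0,t]$. We conclude by \textbf{[L2]}.
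\end{proof}

\subsubsection{End of the proof of Theorem~\ref{th.M}}
We now check \textbf{[Ly]}. In Case 2 the potential $\bV$ is confining, so we can take $\bW=\one$. In Case 1, It\^o's formula shows that $\bW$ is in the extended domain (in Model 3, one derivative in $x$ is enough, as $x_t$ has finite variation). In Model 1, for $|x|\ge1$,
$$\frac{\sL\bW}{\bW}=\epsilon\,\mathbf b(x)\cdot\frac x{|x|}+\frac{\epsilon^2}2+\frac{\epsilon(d-1)}{2|x|}.$$
In Model 3,
\begin{align*}
\frac{\sL\bW}{\bW}&=a\Big(\frac d2-\gamma|v|^2\Big)+b\big(v\cdot\nabla\mathsf G\,v-\mathsf G\cdot\nabla\bV_{\mathbf c}-\gamma\,v\cdot\mathsf G\big)+\frac12|av+b\mathsf G|^2\\
&\le-\kappa|v|^2+C(1+|v|)-b\,\mathsf G(x)\cdot\nabla\bV_{\mathbf c}(x).
\end{align*}
By \textbf{[c1]}, in both models the continuous function $-\sL\bW/\bW$ tends to $+\infty$ at infinity in $\R^k$. So $\psi$ is the sum of two functions bounded from below. One of them tends to $+\infty$ at infinity, and the other does so as $x\to0$, by \textbf{[S1]}. Hence $\psi$ is confining, and Theorem~\ref{th.G} applies.

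Finally, suppose that $\lambda=\inf_{\sV}\bV$. By Theorem~\ref{th.G}, $\bV=\lambda$ on $\sV$ and the process started in $\sV$ never leaves it. In Models 1 and 3, the set $\{\bV>\lambda\}$ is open, nonempty, and disjoint from $\sV$. It contains $X_1$ with positive probability by \eqref{eq.Gir}, a contradiction. In Models 2 and 4, $\sV$ is bounded because $\bV$ is confining. By \textbf{[L1]}, the support of $\xi_1$ contains some $y\ne0$, and then the support of $\xi_j$ contains $jy$ for every integer $j\ge1$. So the process leaves $\sV$ with positive probability, again a contradiction. Theorem~\ref{th.M} is proved.\qed

\end{document}
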